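# Black resolved M-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a class of M2-branes with asymptotically conical Ricci-flat transverse space and self-dual four-form flux can be deformed into localised black branes with regular horizons. The horizon charge may have either sign, so black anti-M2-branes exist at the tip of the warped Stenzel geometry. The supersymmetric solutions, with any M2-brane charge at the tip, are recovered at zero temperature.

## 1 Introduction

A supersymmetric composite M-brane with flat overall transverse space has a black counterpart, obtained by inserting one radial function and redefining the charges. Costa [1] showed this for the composites known in 1996, including those with a non-vanishing Chern–Simons term, extending [2]. The rules are now understood as boosts and dualities acting on a neutral solution [3, 4], and rotation and general charges have been included [5].

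These rules miss an important class of supersymmetric solutions. The transverse space of an M2-brane may be a curved eight-manifold carrying a self-dual flux, which sources M2-brane charge through the Chern–Simons term [6]. Resolved M2-branes of this kind are known on the Bryant–Salamon, Stenzel and Calabi spaces [7–9].

Much less is known at finite temperature. On the Stenzel space, smeared black branes have been found numerically [10], and smeared anti-M2-branes are singular [11, 14]. A no-go argument for localised black antibranes was put forward in [12] and disputed in [10] and, using a toy model, in [13]. The Smarr relation of [14] does not exclude a spherical horizon. The blackfold analysis of [15] treats polarised branes and leaves the spherical case undecided. We know of no existence proof for a localised black brane of either charge in these backgrounds.

Here we give such a proof, for the full nonlinear equations. The horizon is small compared with the transverse curvature radius and sits at a point of symmetry. The flux is arbitrary, and so is the M2-brane charge of the near-extremal solutions. The picture is that of matched asymptotic expansions [16], and we make it rigorous with the gluing method of geometric analysis [17].

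Section two states the rules and the main theorems. Section three studies the linearised equations, and section four proves the theorems. In section five we verify the hypotheses on special holonomy spaces and treat composite branes in other transverse dimensions. Section six gives the thermodynamics.

## 2 Black M-branes from resolved M-branes

### 2.1 Field equations

We use the $11D$ supergravity action of [1], for which $8\pi G_N=1$, and the static ansatz

$$ds^2=V^{2/3}\left(-e^{4\chi}dt^2+e^{-2\chi}(dy_1^2+dy_2^2)\right)+V^{-1/3}h,\qquad \mathcal F=dA\wedge dt\wedge dy_1\wedge dy_2+G. \tag{2.1}$$

The functions $V,A,\chi$, the metric $h$ and the closed 4-form $G$ live on the transverse eight-manifold. With a suitable orientation, and $|G|^2=G_{abcd}G^{abcd}/4!$, the reduced Lagrangian is

$$\Big(R_h-6|d\chi|^2-\frac{|dV|^2-|dA|^2}{2V^2}-\frac V2|G|^2\Big)*1+\frac A2\,G\wedge G .$$

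Let $G_\pm$ be the self-dual and anti-self-dual parts of $G$. Put $w=V+A$, $z=V-A$ and $\tilde G=V*G-AG=zG_+-wG_-$. The field equations are

$$\begin{aligned}
&\Delta\chi=0,\qquad dG=d\tilde G=0,\\
&\Delta w=V^{-1}|dw|^2+V^2|G_+|^2,\qquad \Delta z=V^{-1}|dz|^2+V^2|G_-|^2,\\
&R_{ab}=6\,\partial_a\chi\partial_b\chi+\tfrac12V^{-2}\partial_{(a}w\,\partial_{b)}z+\tfrac16V\,G_{+\,cde(a}G_{-\,b)}{}^{cde}.
\end{aligned}\tag{2.2}$$

In terms of $W=2/w$, the equation for $w$ reads

$$\Delta W=\frac{zw}{2V}|dW|^2-\frac{2V^2}{w^2}|G_+|^2 . \tag{2.3}$$

Let $g$ be the Riemannian metric obtained by replacing $-dt^2$ with $d\tau^2$, where $\tau$ has period $2\pi/\kappa$. We call a solution *regular* if $g$, $A$ and $G$ extend smoothly where the $\tau$ circle collapses, and $A$ takes a constant value $A_H$ there. The Lorentzian fields are then smooth up to and including a bifurcate Killing horizon with surface gravity $\kappa$.

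Equations (2.2) inherit an $SL(2,\mathbb R)$ symmetry from $D=8$ supergravity. We need only its *boost* subgroup. For $s>0$ define

$$\ell=\frac{s-1}{2\sqrt s},\qquad \Lambda_+=\sqrt s-\ell w,\qquad \Lambda_-=\sqrt s+\ell z,\qquad \Lambda=\Lambda_+\Lambda_- .$$

The boost fixes $h$ and $\chi$, and acts by

$$w'=\frac{w}{\sqrt s\,\Lambda_+},\qquad z'=\frac{z}{\sqrt s\,\Lambda_-},\qquad G'=\sqrt s\,G+\ell\tilde G=\Lambda_-G_++\Lambda_+G_- . \tag{2.4}$$

It gives $V'=V/\Lambda$ and $\tilde G'=\tilde G/\sqrt s$. Substitution, using $\Lambda_-=\Lambda_++2\ell V$, shows that (2.2) is preserved.

**Lemma 1.** *If $\Lambda>0$ everywhere, the boost preserves regularity. It divides $\kappa$ and multiplies the horizon area by $\Lambda_H^{1/2}$, where $\Lambda_H$ is the horizon value. It also preserves the regularity of linear perturbations with $\kappa$ and $A_H$ fixed.*

*Proof.* Both $\Lambda=(\sqrt s-\ell A)^2-\ell^2V^2$ and $A'=\Lambda^{-1}\big(A+\ell(V^2-A^2)/\sqrt s\big)$ are smooth and constant on the horizon. The form $V*G$ is the contraction of the eleven-dimensional dual of $G$ with three Killing vectors, so $G'$ is smooth.

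Let $g_9$ be $g$ without its $y$ components, and let $\vartheta$ be the 1-form dual to $\partial_\tau$. With $\tau'=\Lambda_H^{1/2}\tau$,

$$g'=\Lambda^{1/3}\Big(g_9+\frac{\Lambda_H/\Lambda-1}{|\vartheta|^2}\,\vartheta\otimes\vartheta\Big)+\Lambda^{-2/3}g_{yy}\,dy^2 .$$

A smooth $\tau$-invariant function vanishing on the horizon is a smooth multiple of $|\vartheta|^2$. Hence $g'$ is smooth, and the scaling laws can be read off. Linearising these formulae gives the last statement. ∎

### 2.2 The constituent branes

Let $(X,h)$ be a complete oriented Ricci-flat eight-manifold which approaches a cone over a compact manifold $Y$ at a polynomial rate. The symbol $O(r^\lambda)$ will include derivatives, each of which gains a factor $r^{-1}$.

Let $L$ be a self-dual $L^2$ harmonic 4-form, so that $L=O(r^{-4})$. The *resolved M2-brane* is

$$V=A=H^{-1},\qquad \chi=0,\qquad G=L,\qquad \Delta H=-\tfrac12|L|^2 . \tag{2.5}$$

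We write $H_L=1+O(r^{-6})$ for the smooth solution. Placing M2-branes at a point $p$ gives $H=H_L+\alpha\mathcal G_p$, where $\mathcal G_p$ is the decaying Green function with $\mathcal G_p\sim \mathrm{dist}(p,\cdot)^{-6}$ near $p$.

The flat *black M2-brane* has $G=0$ and

$$V=\frac{\sqrt f}{H_0K},\quad A=\frac{1-\tanh\beta\,(1-f/K)}{H_0},\quad e^{6\chi}=f,\quad h=f^{1/6}\Big(\frac{dr^2}{f}+r^2\sigma\Big). \tag{2.6}$$

Here $f=1-\epsilon^6/r^6$, $K=1+(1-f)\sinh^2\beta$, and $\sigma$ is the unit metric on $S^7$. The constant $H_0$ can be removed by rescaling coordinates. This solution is regular, with

$$\kappa=\frac{3}{\epsilon\sqrt{H_0}\cosh\beta},\qquad A_H=\frac{1-\tanh\beta}{H_0}. \tag{2.7}$$

For $H_0=1$ it is the boost, with $s=e^{2\beta}$ and $\Lambda=K$, of the neutral solution $\beta=0$. Its charge is opposite to that of (2.5) when $\beta<0$.

We make four assumptions, which are verified in section five.

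- **(a)** $b_3(Y)=0$ and $H^3_c(X;\mathbb R)=0$.
- **(b)** $X$ has no anti-self-dual $L^2$ harmonic 4-form.
- **(c)** For some $\delta\in(2,3)$, the Lichnerowicz equation $\Delta_Lk=0$ on $X$ has no non-zero solution $k=O(r^{\delta-6})$.
- **(d)** A compact group $\Gamma$ of orientation-preserving isometries fixes $p$ and $L$, and fixes no non-zero vector in $T_pX$.

Assumption (c) survives a decrease of $\delta$, so we may take $\delta$ outside the discrete set of exceptional weights in section 3.1.

### 2.3 Black resolved M-brane rules

The black configurations are built as follows.

**(i)** Start from (2.5) with flux $\lambda L$, where $0\le\lambda\le1$. Use normal coordinates at $p$, and put $r_0=\epsilon^{6/7}$. In $r\le r_0$, replace the fields by (2.6) with $H_0=H_{\lambda L}(p)$. Interpolate $V,A,\chi,h$ with a cutoff function over $r_0\le r\le2r_0$. Near $p$ write $L=dc_p$ with $c_p=O(r)$ invariant under $\Gamma$, and cut off the potential $c_p$.

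**(ii)** Add the correction $u$ supplied by Theorem 1.

**(iii)** To approach extremality at finite charge, apply the boost of Theorem 2. A Lorentz boost along $y_1$ adds a wave, as in [1].

**Theorem 1.** *Assume (a)–(d) and fix $\beta_0>0$. There are $\epsilon_0$ and $C$ with the following property. For $\epsilon<\epsilon_0$, $|\beta|\le\beta_0$ and $0\le\lambda\le1$, the configuration of rule (i) can be corrected to an exact regular solution of $11D$ supergravity. The horizon is $S^7\times\mathbb R^2$, and $\kappa$ and $A_H$ are given exactly by (2.7). The correction satisfies $\|u\|\le C\epsilon^{3/7}$ in the norm of section 4.1.*

In particular, as $\epsilon\to0$ the solution tends to (2.5) away from $p$, and to (2.6) on the scale of the horizon. At infinity the metric correction is $O(r^{-\delta})$. The form $G-\lambda L$ is exact and square integrable.

**Theorem 2.** *Assume (a)–(d), fix $\alpha>0$ and put $s=4\alpha/\epsilon^6$. For small $\epsilon$, the boost (2.4) of the solution with $\beta=0$ and $\lambda=s^{-1/2}$ is regular. As $\epsilon\to0$ its temperature tends to zero, and it converges smoothly on compact subsets of $X\setminus\{p\}$ to (2.5) with $H=H_L+\alpha\mathcal G_p$.*

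## 3 Perturbations of the constituent branes

### 3.1 Gauge fixing and fall-off

Put $B=(A-A_H)\,d\tau\wedge dy_1\wedge dy_2$ and $E=dB$. For fields of the form (2.1), equations (2.2) are the Euler–Lagrange equations of the Riemannian functional

$$\int\big(R-\tfrac12|G|^2+\tfrac12|E|^2\big)\mathrm{vol}_g+\tfrac12B\wedge G\wedge G .$$

All integrals are per unit area of the $y$-plane.

Given reference fields $(g,G,E)$, a perturbation $u=(k,c,b)$ defines the fields $(g+k,\,G+dc,\,E+db)$. We require $u$ to be invariant under $\Gamma$ and under the isometries of the $\tau$ circle and of the $y$-plane, with $b$ changing sign under reflections. Such perturbations preserve (2.1), regularity, $\kappa$ and $A_H$.

Let $\mathcal E=(\mathcal E_g,\mathcal E_G,\mathcal E_E)$ be the $L^2$ gradient of the functional, and write $\mathcal D\xi=\frac12\mathcal L_\xi g$. We use the divergence gauge and define

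$$P(u)=\big(\mathcal E_g+\mathcal D\,\mathrm{div}_0k,\ \ \mathcal E_G-dd_0^*c,\ \ \mathcal E_E+dd_0^*b\big).$$

Operators with subscript $0$ use the reference metric, and all others use the perturbed fields.

Let $\mathsf L$ be the linearisation of $P$ at $u=0$. In each block, the symbol of the field equations is symmetric and its kernel consists of the gauge directions. The added symbol is definite on those directions and zero on their orthogonal complement. So $\mathsf L$ is elliptic. At an exact solution it is formally self-adjoint.

**Lemma 2.** *(1) If $P(u)=0$ and $u=O(r^{-\mu})$ with $\mu>2$, then $\mathcal E=0$.*

*(2) At an exact solution, if $\mathsf Lu=0$ and $u=O(r^{-\mu})$ with $\mu>3$, then $u$ solves the linearised field equations, $\mathrm{div}\,k=0$ and $d^*c=0$.*

*Proof.* Gauge invariance gives $d^*\mathcal E_G=0$, so $d^*d(d_0^*c)=0$. Pair this with $d_0^*c$ and integrate by parts. The boundary term is $O(r^{4-2\mu})$, so $dd_0^*c=0$ and $\mathcal E_G=0$. The same argument gives $\mathcal E_E=0$.

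Diffeomorphism invariance now gives $\mathrm{div}\,\mathcal E_g=0$. Pairing with $\mathrm{div}_0k$ yields $\mathcal D\,\mathrm{div}_0k=0$, which proves (1).

For (2), linearise this argument. Then pair $dd^*c=0$ with $c$ and $\mathcal D\,\mathrm{div}\,k=0$ with $k$. The boundary terms are $O(r^{6-2\mu})$. ∎

We use two standard results on elliptic operators with conical ends [18]. An *indicial root* is the order $\lambda$ of a homogeneous solution on the cone, with size $|r^\lambda|$.

- **(F1)** If no root has real part $-\mu$, the operator is Fredholm on Hölder spaces of weight $r^{-\mu}$. A formally self-adjoint second-order operator in eight dimensions is then onto exactly when it has no kernel of weight $r^{\mu-6}$. Each end may have its own weight.
- **(F2)** If no root has real part in $[-\mu',-\mu]$, an $O(r^{-\mu})$ solution with source $O(r^{-\mu'-2})$ is $O(r^{-\mu'})$. A source-free solution of polynomial growth either decays faster than every power, or has a leading term solving the equation on the cone. In that term the coefficient of the highest power of $\log r$ is a sum of homogeneous solutions.

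These results apply to our invariant sections, which reduce to sections of bundles over a cone outside a compact set.

**Lemma 3.** *On a Ricci-flat eight-dimensional cone over $Y$:*

1. *$\nabla^*\nabla$ on tensors has no root with real part in $(-6,0)$.*
2. *$\mathrm{div}\,\mathcal D$ has no root with real part in $(-5,0)$.*
3. *If a non-zero closed and coclosed $j$-form has order $\lambda$, then $(\lambda+j)(\lambda+n-j)$ is an eigenvalue of the Hodge Laplacian of $Y$ in degree $j-1$ or $j$. This holds for cones of any dimension $n$.*
4. *If $b_3(Y)=0$, the Hodge Laplacian on 3-forms has no root with real part $-3$.*

*Proof.* In (1), $\lambda(\lambda+6)$ is an eigenvalue of a non-negative operator on $Y$. In (2), $\mathrm{div}\,\xi$ is harmonic of order $\lambda-1$, so it vanishes by (1). Then $\nabla^*\nabla\xi=0$, and (1) applies again.

For (3), write the form as $r^{\lambda+j}(d\log r\wedge a_1+a_2)$. The equations on $Y$ are

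$$da_1=(\lambda+j)a_2,\qquad d^*a_2=(\lambda+n-j)a_1,\qquad da_2=0,\qquad d^*a_1=0,$$

and the claim follows.

For (4), integrate by parts over an annulus. The two boundary terms cancel by scale invariance, so the form is closed and coclosed. By (3), $\lambda=-3$ and $a_1,a_2$ are harmonic. Then $d^*a_2=2a_1$ gives $a_1=0$, and $b_3(Y)=0$ gives $a_2=0$. ∎

**Lemma 4.** *On the smooth solution (2.5), and on (2.6):*

1. *A vector field $\xi=O(r^{-\mu})$, $\mu>0$, with $\mathrm{div}\,\mathcal D\xi=0$ is Killing.*
2. *A closed and coclosed perturbation $c=O(r^{-\mu})$, $\mu>3$, vanishes.*

*Proof.* In (1), (F2) and Lemma 3 give $\xi=O(r^{-4})$, and we integrate by parts.

In (2) they give $c=O(r^{-9/2})$. Radial integration from infinity produces a primitive that is $O(r^{-7/2})$ on the end. It can be extended globally after a compactly supported change, because $H_c^3$ vanishes both for $X$ and for $\mathbb R^2\times S^7$. Integration by parts gives $\int|c|^2=0$. ∎

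By Lemma 3(4) we may fix $\nu\in(3,4)$ so that the Hodge Laplacian on 3-forms has no root with real part in $[-\nu,\nu-6]$.

### 3.2 The resolved M2-brane

**Proposition 1.** *At the smooth solution (2.5), $\mathsf L$ is onto on $X\setminus\{p\}$ for the following weights: $r^{-3}$ at $p$, and at infinity $r^{-\delta}$ for $k$ and $r^{-\nu}$ for $c$ and $b$.*

*Proof.* At infinity the three blocks couple through coefficients $O(r^{-4})$ on first derivatives and $O(r^{-5})$ on undifferentiated terms. Different weights may therefore be used for them.

By (F1), we must exclude solutions of $\mathsf Lu=0$ that are $O(r^{-3})$ at $p$, with $k=O(r^{\delta-6})$ and $c,b=O(r^{\nu-6})$ at infinity. Such a singularity at $p$ is removable. By (F2), $c$ and $b$ are in fact $O(r^{-\nu})$. So Lemma 2(2) applies.

We denote variations by a dot. The linearised equations (2.2) are triangular, like their type IIB analogues [19], and we solve them in order.

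*Step 1.* The background has $z=0$ and $G_-=0$. Hence $\dot z$ and $\dot\chi$ are decaying harmonic functions, and they vanish.

*Step 2.* The variation of $\tilde G$ is now $-w\dot G_-$. This form is closed, anti-self-dual and square integrable, so it vanishes by (b).

*Step 3.* The Einstein equation now says that $\dot h$ solves the linearised equation $\mathrm{Ric}=0$. By Lemma 3(1), (F1) and the maximum principle, $\nabla^*\nabla$ is invertible at weight $r^{\delta-5}$. So there is $\xi=O(r^{\delta-5})$ for which $\dot h-\mathcal L_\xi h$ is in de Donder gauge. This tensor is annihilated by $\Delta_L$, and it vanishes by (c).

*Step 4.* Subtract the pure gauge perturbation generated by $\xi$. What remains has $\dot h=0$ and a self-dual flux $\dot G=dc'$, where $c'=c-\iota_\xi L=o(r^{-3})$. Thus $\int|dc'|^2=\int dc'\wedge dc'=0$. By (2.3), the remaining $\dot W$ is harmonic and decays, so it vanishes too.

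*Step 5.* We have shown that $k=2\mathcal D\xi$. Since $\mathrm{div}\,k=0$, Lemma 4(1) gives $k=0$. Then $\dot A=\dot V-\dot z=0$, so $b=0$. Finally $dc$ is self-dual, hence zero as in Step 4, and Lemma 4(2) gives $c=0$. ∎

### 3.3 The black M2-brane

**Proposition 2.** *At the solution (2.6), $\mathsf L$ is onto for the weight $r^{-3}$.*

*Proof.* Scale to $H_0=\epsilon=1$. At infinity $\mathsf L$ approaches a constant-coefficient operator on $\mathbb R^8$, whose roots are integers $\ge0$ or $\le-6$. By (F1) and (F2), it suffices to exclude solutions $u=O(r^{-5})$. Lemma 2(2) applies to them.

*The flux.* The equation for $c$ decouples. Pairing it with $c$ gives

$$\int|dc|^2\,\mathrm{vol}_g=\int B\wedge dc\wedge dc .$$

Since $|B|=|A-A_H|/V=|\tanh\beta|\sqrt f\le|\tanh\beta|<1$, we get $dc=0$. Lemma 4(2) gives $c=0$.

*Reduction to vacuum.* Apply the inverse boost. By Lemma 1 we obtain a regular decaying perturbation of the neutral solution. There the electric potential decouples, and vanishes after integration by parts. The $yy$ component of the metric perturbation is a decaying harmonic function, so it also vanishes.

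We are left with a static Ricci-flat perturbation of the nine-dimensional Schwarzschild metric at fixed $\kappa$. It is known from mode analysis that this is pure gauge [20]. We give a direct proof, which linearises the method of Israel and Robinson [21].

*The vacuum perturbation.* The $\tau\tau$ component is $f$ times a smooth function. It can therefore be removed by a smooth radial vector field, which is $O(r^2)$. A vector field tangent to the spheres, found by integrating outwards from $r=1$, then removes the mixed components. The metric becomes

$$f\,d\tau^2+(1+2\psi)\frac{dr^2}{f}+r^2(\sigma+q).$$

Here $\psi=O(r)$, and regularity at fixed $\kappa$ gives $\psi=0$ at $r=1$.

Put $\theta=\frac12\mathrm{tr}_\sigma q$, and let a prime denote $\partial_r$. The $\tau\tau$ and $rr$ equations are

$$\theta'=\psi',\qquad \theta''+\Big(\frac{f'}{2f}+\frac2r\Big)\theta'-\Big(\frac{f'}{2f}+\frac7r\Big)\psi'+\frac{\Delta_\sigma\psi}{r^2f}=0 .$$

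Together they give

$$\psi''-\frac5r\,\psi'+\frac{\Delta_\sigma\psi}{r^2f}=0. \tag{3.1}$$

The function $r^6-1$ also solves (3.1). By the maximum principle, $|\psi|\le\eta\,(r^6-1)$ for every $\eta>0$. Hence $\psi=0$ and $\theta'=0$.

The mixed equations now give $\mathrm{div}_\sigma q'=0$. Thus $q=q_T(r)+\varphi\sigma+\mathcal L_\zeta\sigma$, with $q_T$ transverse and traceless, and $\varphi,\zeta$ independent of $r$. The sphere components of the field equations are

$$r^{-5}(r^7fq')'=2\big(\dot{\mathrm{Ric}}_\sigma(q)-6q\big). \tag{3.2}$$

On $q_T$ the right-hand side is $(\nabla^*\nabla+2)q_T$. Our gauge transformations do not change $q_T$, so it is $O(r^{-5})$. Multiplying by $r^5q_T$ and integrating gives $q_T=0$.

The trace of (3.2) then gives $\Delta_\sigma\varphi=-7\varphi$. So $\varphi\sigma=-\nabla^2\varphi$ is a Lie derivative, and the whole perturbation is pure gauge.

*The gauge vector.* Boosts commute with diffeomorphisms. The original perturbation is therefore generated by a smooth vector field $\xi$ of polynomial growth, which we average over $\Gamma$. It satisfies $\mathrm{div}\,\mathcal D\xi=0$ and $\mathcal D\xi=O(r^{-5})$.

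If $\xi$ does not decay, its leading term in (F2) is a Killing field of $\mathbb R^8$. A rotation is an exact symmetry of (2.6), and can be subtracted. A translation is excluded by (d). So we may assume that $\xi$ decays, and Lemma 4(1) gives $k=0$. In (2.6), $A$ is a function of $V$, so $\xi(V)=0$ implies $\xi(A)=0$. Hence $b=0$. ∎

## 4 Construction of the black branes

### 4.1 Proof of Theorem 1

Choose units in which the normal coordinates cover $r\le1$, and extend $r$ to a radius function on $X$. Take the configuration of rule (i) as the reference, with the period of $\tau$ fixed by (2.7). Define

$$\varpi_\mu=(\epsilon/r)^3\quad(r\le1),\qquad \varpi_\mu=\epsilon^3r^{-\mu}\quad(r\ge1).$$

Let $\|u\|$ be the supremum of the scale-invariant $C^{2,1/2}$ norms of $k/\varpi_\delta$, $c/\varpi_\nu$ and $b/\varpi_\nu$ on balls of radius comparable to $r$. The $\tau$ circle is unwrapped where $r\ge2\epsilon$. For a source $v$, let $\|v\|'$ be the corresponding $C^{0,1/2}$ norm of $r^2v$.

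*The error.* For $2\epsilon\le r\le1$, the two constituent solutions differ by $O(r+\epsilon^6/r^6)$ in scale-invariant norms, with the flux measured by its potential. So $P(0)$ is supported in $r_0\le r\le2r_0$, and

$$\|P(0)\|'\le C\epsilon^{6/7}(r_0/\epsilon)^3=C\epsilon^{3/7}. \tag{4.1}$$

*The linear operator.* Propositions 1 and 2 give bounded right inverses $\mathsf R_X$ and $\mathsf R_S$. Their norms are independent of $\epsilon$ by scaling. They may be chosen uniformly bounded in $\lambda$ and $\beta$, because surjectivity is an open condition and these parameters range over compact sets.

Let $\eta_0$ be a cutoff equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. Choose two further cutoffs:

- $\eta_1=1$ for $r\le2r_0$, and $\eta_1=0$ for $r\ge\epsilon^{1/2}$;
- $\eta_2=1$ for $r\ge r_0$, and $\eta_2=0$ for $r\le\epsilon^{13/14}$.

As functions of $\log r$, we can arrange that all derivatives of $\eta_1$ and $\eta_2$ are $O(1/|\log\epsilon|)$. Set

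$$\mathsf R\,v=\eta_1\,\mathsf R_S(\eta_0v)+\eta_2\,\mathsf R_X\big((1-\eta_0)v\big).$$

On the support of $\eta_1$, the scale-invariant coefficients of $\mathsf L$ differ from those at (2.6) by $O(\epsilon^{1/2})$. On the support of $\eta_2$, they differ from those at (2.5) by $O(\epsilon^{3/7})$. The commutators with the cutoffs are $O(1/|\log\epsilon|)$.

Therefore $\mathsf L\mathsf R=1+O(1/|\log\epsilon|)$. For small $\epsilon$, a Neumann series gives a right inverse $\hat{\mathsf R}$ of $\mathsf L$ which is bounded uniformly in all parameters.

*The nonlinear terms.* Write $P(u)=P(0)+\mathsf Lu+N(u)$. The weights are at most $1$, and the reference field strengths are $O(1/r)$. Every term in the equations for $c$ and $b$ contains $c$, $b$ or a reference field strength, and the latter are $O(r^{-4})$ at infinity. So these terms have the required decay. For small arguments it follows that

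$$\|N(u_1)-N(u_2)\|'\le C\big(\|u_1\|+\|u_2\|\big)\|u_1-u_2\| .$$

By (4.1), the map $v\mapsto-P(0)-N(\hat{\mathsf R}v)$ is a contraction on a ball of radius $C\epsilon^{3/7}$. Its fixed point gives $u=\hat{\mathsf R}v$ with $P(u)=0$.

Elliptic regularity makes $u$ smooth, with the same weighted bounds on higher derivatives. Since $\delta>2$, Lemma 2(1) shows that the field equations hold. The class of perturbations preserves regularity, $\kappa$ and $A_H$. ∎

### 4.2 Proof of Theorem 2

*Regularity.* By (2.2), $w$ and $z$ are subharmonic. On the horizon $w=-z=A_H\in(0,1]$, while $w\to2$ and $z\to0$ at infinity. Hence $z\le0$ and $0<w\le2$.

For $s\ge1$ this gives $\Lambda_-\ge\Lambda_+\ge s^{-1/2}$, and Lemma 1 applies. Moreover

$$\Lambda_H=\frac{\alpha}{\epsilon^6}\big(1+O(\epsilon^6)\big), \tag{4.2}$$

so the temperature tends to zero.

*Convergence.* On compact subsets of $X\setminus\{p\}$ we have $u=O(\epsilon^{3+3/7})$, while $\sqrt s=O(\epsilon^{-3})$. So $h$ converges to the metric of $X$, $\chi$ and $z'$ tend to zero, and $\sqrt s\,G\to L$.

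By (2.4), $2/w'=1+\Psi$ with $\Psi=s(W-1)\ge0$. It remains to find the limit of $\Psi$. Equation (2.3) gives

$$-\Delta\Psi=\frac{2V^2}{w^2}\,s|G_+|^2-s\,\frac{zw}{2V}|dW|^2 . \tag{4.3}$$

For $r\ge2\epsilon$, Theorem 1 gives $|z|+r|dW|\le C\varpi_\delta$ and $r|dc|\le C\epsilon^{3/7}\varpi_\nu$. As $\delta>2$ and $\nu>3$, for $R\ge2$ we obtain

$$\int_{r\ge R\epsilon}s|z||dW|^2\le C(R^{-3}+\epsilon^3),\qquad \int_{r\ge2\epsilon}|\sqrt s\,G-L|^2\le C\epsilon^{6/7}|\log\epsilon| . \tag{4.4}$$

On the scale of the horizon, $W$ tends to $2/(1+\sqrt f)=1+\epsilon^6/(4r^6)+\dots$. Let $\Omega_7$ be the volume of the unit $S^7$. The flux of $-d\Psi$ through $r=R\epsilon$ then tends to $6\Omega_7\alpha\,(1+O(R^{-6}))$.

Cut $\Psi$ off between $r=2\epsilon$ and $r=3\epsilon$. Extend $h$ over the interior as a metric uniformly equivalent to that of $X$. The Green functions of these metrics are bounded by $C\,\mathrm{dist}^{-6}$ [22]. By (4.3) and (4.4), the Laplacian of the cut-off function is bounded in $L^1$. Hence the mean of $\Psi$ over $\rho\le r\le2\rho$ is at most $C\rho^{-6}$, for all $\rho\ge3\epsilon$.

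On compact subsets of $X\setminus\{p\}$, the right-hand side of (4.3) converges smoothly to $\frac12|L|^2$. So every sequence $\epsilon\to0$ has a subsequence along which $\Psi$ converges smoothly to some $\Psi_0$.

Apply the divergence theorem and (4.4), and let $R\to\infty$. The flux of $-d\Psi_0$ through small spheres around $p$ then tends to $6\Omega_7\alpha$. The function $\Psi_0-(H_L-1)-\alpha\mathcal G_p$ is thus harmonic away from $p$ and has zero flux. By the bound on the means, it is $O(r^{-6})$ at both ends. Its singularity is removable, so it vanishes.

Finally, on compact sets $\Lambda_-=\sqrt s\,(1+o(1))$ and $\Lambda_+=O(s^{-1/2})$. Hence $G'\to L$. ∎

## 5 Black branes on special holonomy spaces

### 5.1 Eight transverse dimensions

When the holonomy lies in $Spin(7)$, assumptions (b) and (c) reduce to topology. We orient $X$ so that the Cayley form is self-dual.

**Proposition 3.** *Suppose that the holonomy lies in $Spin(7)$, that (a) holds, and that the intersection form on $H_c^4(X)$ is positive definite. Then (b) holds, and (c) holds for $\delta$ close to $2$. For the Stenzel space, (c) holds for every $\delta\in(2,3)$.*

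*Proof.* On an asymptotically conical $n$-manifold, the $L^2$ harmonic $j$-forms are isomorphic to $H_c^j$ for $j<n/2$. For $j=n/2$ they are isomorphic to the image of $H_c^j$ in $H^j$ [23]. Positivity of the intersection form therefore gives (b).

Let $\Delta_Lk=0$ with $k=O(r^{\delta-6})$. Its trace is harmonic and vanishes. The Cayley form identifies traceless $k$ with an anti-self-dual 4-form $\omega$, and $\Delta_L$ with the Hodge Laplacian [24]. Since $6-\delta>3$, integration by parts shows that $\omega$ is closed and coclosed.

Now $b_3(Y)=b_4(Y)=0$, so by Lemma 3(3) there is no root near $-4$. For $\delta$ close to $2$, (F2) gives $\omega\in L^2$, and (b) gives $\omega=0$.

For the Stenzel space, take any $\delta\in(2,3)$. The form $\omega$ is a sum of primitive $(3,1)$ and $(1,3)$ forms, and the Kähler form wedged with a primitive $(1,1)$-form. Each piece is harmonic, and so closed and coclosed. The 2-form is in $L^2$ by Lemma 3(3).

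Suppose that the $(3,1)$ part is not in $L^2$. Then the cone $\mathcal C=\{\sum x_i^2=0\}\setminus\{0\}\subset\mathbb C^5$ carries a closed and coclosed $(3,1)$-form $\omega_0\ne0$ of real order $\lambda\in[-4,-3)$. We may take it to have definite charge under the Reeb circle.

We note that a homogeneous $(3,0)$-form $v$ of order $\lambda+1$ with $\bar\partial^*\bar\partial v=0$ must vanish. Indeed, the holomorphic volume form turns it into a vector field annihilated by $\nabla^*\nabla$, and Lemma 3(1) applies.

Let $Z$ be the holomorphic Euler field. The form $\bar\partial(\iota_{\bar Z}\omega_0)=\mathcal L_{\bar Z}\omega_0$ is a multiple of $\omega_0$, so the remark gives $\iota_{\bar Z}\omega_0=0$. Thus $\omega_0$ defines a class of weight $\lambda$ in $H^1(\mathcal C,T)$.

Use the sequence $0\to T\to\mathcal O^5\to\mathcal O\to0$ and $H^1(\mathcal C,\mathcal O)=0$. They identify this group with $\mathbb C[x]/(x_1,\dots,x_5)$. Since $x_i\sim r^{4/3}$, its only weight is $-8/3$.

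So $\omega_0=\bar\partial v$, and by averaging we may give $v$ the same charge. Then $\mathcal L_{\bar Z}v=\iota_{\bar Z}\omega_0=0$, so $v$ is homogeneous of order $\lambda+1$. The remark gives $v=0$, a contradiction. Hence $\omega\in L^2$, and $\omega=0$. ∎

**Table I**

| Transverse space | Holonomy | Self-intersection of zero section | $\Gamma$ | Extreme solution |
|---|---|---|---|---|
| Stenzel, $T^*S^4$ | $SU(4)$ | $+2$ | $SO(4)$ | [8] |
| Calabi, $T^*\mathbb{CP}^2$ | $Sp(2)$ | $+3$ | $U(2)$ | [9] |
| Bryant–Salamon, spin bundle of $S^4$ | $Spin(7)$ | $+1$ | $Sp(1)\times Sp(1)$ | [7] |

Each space in Table I is an $\mathbb R^4$ bundle with non-zero Euler number over a simply connected four-manifold. Thus $H_c^3\cong H_5=0$, and the Gysin sequence gives $b_3(Y)=0$. In the last row the sign is positive because the $L^2$ form is supersymmetric [8], and so has the duality of the Cayley form.

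We take $p$ on the zero section. The group $\Gamma$ fixes no tangent or normal vector there. It is connected, so it fixes the $L^2$ harmonic form, which is unique up to scale. Theorems 1 and 2 therefore hold on all three spaces, for any multiple of this form.

On the Stenzel space we may take $\delta>8/3$. The correction then decays faster than the deformation of the cone, so the complex structure parameter at infinity is unchanged.

### 5.2 Composite branes in lower dimensions

Without flux, the construction works in other transverse dimensions.

**Theorem 3.** *Let $X$ be a complete asymptotically conical Ricci-flat manifold of dimension $n=6$ or $7$, and put $m=n-2$. Assume (d), and assume (c) with decay $r^{\delta-m}$ for some $\delta\in(m/2-1,m/2)$. For small $\epsilon$ there is a regular static Ricci-flat metric $-f\,dt^2+\gamma$ with horizon $S^{n-1}$. Away from $p$ we have $\gamma\to h$ and $\epsilon^{-m}(1-f)\to\mathcal G_p$, where now $\mathcal G_p\sim\mathrm{dist}^{-m}$.*

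*Proof.* Repeat sections 3 and 4.1 with $c=b=0$. The weight at $p$ becomes $r^{-m/2}$, the gluing radius becomes $r_0=\epsilon^{m/(m+1)}$, and the error is $O(\epsilon^{m/(2m+2)})$. The inner edge of $\eta_2$ is placed at $\sqrt{\epsilon r_0}$. The remaining changes are as follows.

- Lemma 2(1) needs $\delta>m/2-1$, and Lemma 2(2) needs $m-\delta>m/2$. Both hold.
- The gap in Lemma 3(2) becomes $(1-m,0)$. It contains $-m/2$, as Lemma 4(1) requires.
- In Proposition 1, $\dot f$ is harmonic and vanishes. Only Steps 3 and 5 remain.
- In Proposition 2, the decay $r^{-5}$ becomes $r^{1-m}$. The coefficient $5$ in (3.1) becomes $m-1$, and the barrier is $r^m-1$.

For the limit, apply the argument of section 4.2 to $\Psi=-\epsilon^{-m}\log f$. This function is positive and harmonic for the metric $f^{1/m}\gamma$. ∎

The boosts and dualities which generate the composite rules act on any static Ricci-flat metric [3, 4]. They give the same solutions as in [1], with the new $f$ and $\gamma$ and with

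$$H_i=1+\alpha_i\,\epsilon^{-m}(1-f).$$

These functions are smooth, positive and constant on the horizon, so regularity follows as in Lemma 1. We obtain black $2+boost$ branes for $n=6,7$ and black $2\perp2$ branes for $n=6$. They tend to the extreme composites with $H_i=1+\alpha_i\mathcal G_p$.

Examples are the $G_2$ metric on $S^3\times\mathbb R^4$ and the resolved conifold, with $p$ on the zero section and $\Gamma$ its stabiliser. To check (c), take $\delta$ close to $m/2-1$. As before, a Lichnerowicz zero mode gives closed and coclosed forms, of degree $3$ in the first case and of degrees $2$ and $3$ in the second.

By Lemma 3(3) these forms are in $L^2$, except that a 3-form on the conifold could have a leading term of order $-3$. The first-order equations exclude logarithms in that term. It represents the classes on $Y$ of the form and of its dual, which vanish because $H^3(X)=0$. The relevant groups $H_c^j(X)$ are zero, so the forms vanish by [23].

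## 6 Thermodynamics

For the solutions of Theorem 1, the temperature and the potential difference between infinity and the horizon are known exactly:

$$T=\frac{3}{2\pi\epsilon\sqrt{H_0}\cosh\beta},\qquad \Phi=1-\frac{1-\tanh\beta}{H_0},\qquad H_0=H_{\lambda L}(p).$$

The entropy density is $2\pi$ times the horizon area density. We define the horizon charge by $Q=\oint V^{-2}*dA$. Evaluating both on (2.6) and using the bound on $u$ gives

$$S=2\pi\Omega_7\sqrt{H_0}\,\epsilon^7\cosh\beta\,\big(1+O(\epsilon^{3/7})\big),\qquad Q=6\Omega_7H_0\,\epsilon^6\big(\sinh\beta\cosh\beta+O(\epsilon^{3/7})\big).$$

The charge at infinity is $Q+\frac12\int G\wedge G$. It is finite, and for $\lambda L\ne0$ and small $\epsilon$ the flux contribution is positive.

For every $\beta<0$ and all small enough $\epsilon$, we have $Q<0$. Localised black anti-M2-branes with regular spherical horizons therefore exist in the warped Stenzel background, for any flux and any non-extremal value of $\beta$. The bound $\epsilon_0$ depends on $\beta_0$. We do not obtain a regular extremal anti-M2-brane of finite charge, in agreement with the no-go result of [14].

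For the solutions of Theorem 2, Lemma 1 and (4.2) give

$$T=\frac{3\epsilon^2}{2\pi\sqrt\alpha}\big(1+O(\epsilon^6)\big),\qquad S=\frac{8\pi^3}{9}\,\Omega_7\,\alpha^{3/2}T^2\big(1+O(\epsilon^{3/7})\big).$$

The leading entropy is that of flat near-extremal M2-branes. It depends on the localised charge $\alpha$, and not on the flux or the transverse curvature.

In summary, the passage from extreme to black M-branes of [1] extends to curved transverse spaces with a Chern–Simons source, and to horizons of either charge. The solutions are exact but not in closed form. We have not treated large horizons, points without symmetry, the $AdS_4$ decoupling limit, or stability.
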